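\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\setlist{itemsep=0.2em,topsep=0.35em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Infinite Lattice Paths in Three Dimensions\\ with Only Straight Collinear Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

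\begin{abstract}
\noindent
We construct an infinite path in \(\Z^3\), with standard basis vectors as steps, whose straight segments have bounded length and in which three vertices are collinear only when they lie on one straight segment. The dimension cannot be lowered, and in this dimension the exception for straight segments cannot be dropped.
\end{abstract}

\section{Introduction}

A \emph{standard-basis path} is a finite or infinite sequence \(P_0,P_1,\ldots\) in \(\Z^d\) in which every step \(P_t-P_{t-1}\) is one of \(e_1,\ldots,e_d\). A \emph{run} is a maximal stretch of equal consecutive steps, and its length is its number of steps. Call a collinear triple of vertices \emph{straight} if it lies on one run. Since no coordinate ever decreases, this happens exactly when the line of the triple is parallel to a coordinate axis. For \(r\ge1\), let \(L_r(d)\in\N\cup\{\infty\}\) be the supremum of the lengths of standard-basis paths in \(\Z^d\) in which all runs have length at most \(r\) and all collinear triples are straight. Thus \(L(d)=L_1(d)\) concerns paths with no collinear triple at all.

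In the plane, long paths contain arbitrarily many collinear vertices. Montgomery \cite{Montgomery1972} proved this in answer to a problem of Brown, and it holds for every finite set of steps in \(\Z^2\) \cite{GerverRamsey1979}. Hence \(L_r(2)<\infty\) for every \(r\). In three dimensions, Brown observed that \(L(3)=7\) \cite{Brown1971}, while Gerver and Ramsey \cite{GerverRamsey1979} found an infinite path with boundedly many vertices on each line. Lidbetter \cite{Lidbetter2024} showed that \(189\) collinear vertices can be avoided, and Cambie, Kalviainen and Shallit \cite{CKS2026} lowered this number to \(7\). Such bounds limit the number of vertices on a line, but they do not restrict which lines contain three vertices.

For collinear triples, Korsky \cite{Korsky2026} proved by a random construction that
\begin{equation}\label{eq:korsky}
        \log_2\log_2L(d)\ge\tfrac25d-O(1).
\end{equation}
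Cambie and Kalviainen \cite{CK2026} then used \(2\)-adic valuations to build an infinite walk in \(\Z^3\) with sixteen step vectors and no collinear triple. This gives \(L(16)=\infty\) \cite{Shallit2026}, and a refinement gives \(L(6)=\infty\) \cite{CKS2026}. We show that all triples other than the straight ones can already be avoided in dimension three.

The question can also be stated for words. Write the letter \(i\) for the step \(e_i\). Following \cite{Korsky2026}, call two adjacent nonempty factors a \emph{bad pair} if their letter-count vectors are proportional. Bad pairs, also known as weak abelian squares, correspond to collinear triples, and the triple is straight when the pair uses a single letter. A bad pair of equal lengths is an abelian square. Ker\"anen \cite{Keranen1992} avoided abelian squares over four letters. Over three letters, Rao and Rosenfeld \cite{RaoRosenfeld2018} avoided all abelian squares of period greater than \(5\), with a computer-assisted proof. Here every ratio between the two lengths has to be excluded at once.

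Put \(\theta=\log3/\log4\). We prove the following.

\begin{theorem}\label{thm:main}
There is an absolute constant \(r\) such that
\[
        L_r(3)=\infty.
\]
More precisely, let \(v\in\R^3\) have positive coordinates with sum \(1\). Then there are an integer \(r=r(v)\) and an infinite standard-basis path \(P_0,P_1,\ldots\) in \(\Z^3\) such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every line not parallel to a coordinate axis contains at most two vertices;
\item every run has length at most \(r\);
\item \(P_n-P_m=(n-m)v+O_v(|n-m|^\theta)\) for all \(m,n\).
\end{enumerate}
Moreover, for every \(n\), at least \(2^{3n/r}\) paths of length \(n\) from the origin satisfy \textup{(i)} and \textup{(ii)}.
\end{theorem}

So for all large \(r\) the threshold dimension is known exactly: \(L_r(d)=\infty\) if and only if \(d\ge3\). In particular, three is the least alphabet size over which all long bad pairs can be avoided. This extends the theorem of Rao and Rosenfeld to unequal lengths, with an unspecified constant in place of \(5\).

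We also show that \(L(d+k)\ge L_{2^k}(d)\). Hence \cref{thm:main} contains \eqref{eq:korsky} in the stronger form that \(L(d)=\infty\) for large \(d\), and the dimensions beyond the third serve only to break up bounded runs. Our \(r\) is very large, however. This deduction does not lower the value \(6\) of \cite{CKS2026} for \(r=1\), and we do not decide whether \(L(4)=\infty\).

The proof has two parts. First we build a tube of large constant radius \(R\) in which each lattice point belongs to \(O(R^3\log^2R)\) collinear triples, however long the tube is. Its centre is the graph of a von Koch curve, perturbed at random on successively finer scales. When the scale drops by a factor \(B\), the expected number of triples through a point, suitably normalized, is multiplied by \(O(B^{1-2\theta})\). Since \(\theta>1/2\), the Lov\'asz local lemma keeps this number small at every point.

Then we run a random staircase through the tube, with sides of length comparable to \(R\). Three given points typically lie on it with probability of order \(R^{-6}\), which just fails to offset the number of triples. The missing saving comes from parity. The staircase is designed so that two points of any collinear triple lie on parallel sides. The triple can then be slid along those sides until it comes close to a corner, which is a less likely event.

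Several ingredients have earlier sources. Random perturbation was used for this problem in \cite{Korsky2026}. The idea that the direction of a chord should determine the order of its length comes from the walk of Gerver and Ramsey \cite{GerverRamsey1979}. Applying the local lemma once per scale follows Leighton, Maggs and Rao \cite{LMR1994}. The special role of the prime \(2\) for collinear triples also underlies \cite{CK2026}.

\Cref{sec:staircases} describes the staircases, and \cref{sec:counting} counts triples in a tube. \Cref{sec:thinning} constructs the tube, and \cref{sec:random} completes the proof of \cref{thm:main}. \Cref{sec:consequences} gives the consequences for \(L(d)\) and for general step sets.

\section{Staircases and a Parity Reduction}\label{sec:staircases}

The \emph{time} \(\tau(P)\) of \(P\in\R^3\) is the sum of its coordinates. From now on, a \emph{triple} means a set of three collinear points of \(\Z^3\) with distinct times \(t_1<t_2<t_3\). Its \emph{span} is \(t_3-t_1\), and its \emph{height} is
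\[
        H=\frac{t_3-t_1}{g},\qquad g=\gcd(t_2-t_1,t_3-t_2).
\]
Let \(P,Q,Q'\) be its points in any order, and put \(q=\tau(Q-P)/g\) and \(q'=\tau(Q'-P)/g\). These integers are coprime, and \(q'(Q-P)=q(Q'-P)\). Hence there is \(u\in\Z^3\) with \(\tau(u)=g\) such that
\begin{equation}\label{eq:parametrize}
        Q=P+qu,\qquad Q'=P+q'u.
\end{equation}
The height is the diameter of \(\{0,q,q'\}\), so it lies between \(\max(|q|,|q'|)\) and twice that number.

We read the subscripts of \(e_1,e_2,e_3\) modulo \(3\).

\begin{definition}\label{def:staircase}
Let \((a_i)\) be a finite sequence of even integers with \(a_{i+3}\ge a_i+4\). Its \emph{staircase} is the union of the \emph{sides}
\[
        S_i=\{s\,e_i+a_{i+1}e_{i+1}+(a_{i+2}-1)e_{i+2}:\ s\in\Z,\ a_i\le s<a_{i+3}\}.
\]
\end{definition}

Adding \(e_{i+2}\) to the last point of \(S_i\) gives the first point of \(S_{i+1}\). Thus the staircase is the vertex set of a standard-basis path, whose runs are the sides and the single steps joining them. The side \(S_i\) depends on four terms: \(a_{i+1},a_{i+2}\) determine its line, and \(a_i,a_{i+3}\) determine its ends.

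A triple in the staircase that is not straight has its points on three different sides. Call such a triple, of height \(H\), \emph{anchored} if one of its points \(Q\in S_i\) satisfies
\begin{equation}\label{eq:anchored}
        |Q\cdot e_i-a_h|\le H\qquad\text{for }h=i\text{ or }h=i+3.
\end{equation}

\begin{lemma}[Parity and sliding]\label{lem:sliding}
Suppose that a triple has one point on each of three different sides. Then two of these sides are parallel, and some anchored triple also has one point on each of them.
\end{lemma}

\begin{proof}
If \(k\equiv i+1\pmod3\), the \(e_{i+2}\)-coordinate is odd on \(S_i\) and even on \(S_k\). So points on nonparallel sides are never congruent modulo \(2\). The lattice points of a line form an arithmetic progression, which meets at most two classes modulo \(2\). Hence two points \(Q,Q'\) of the triple lie on sides parallel to the same basis vector \(e\).

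Let \(P\) be the third point, and write \eqref{eq:parametrize}. Take the largest integer \(s\ge0\) for which \(P+q(u+se)\) and \(P+q'(u+se)\) lie on the sides of \(Q\) and \(Q'\), respectively. These two points and \(P\) are distinct collinear vertices of the path, and they form a triple of the same height \(H\). Increasing \(s\) by \(1\) would move one of them off its side, by a move of length at most \(H\). That point satisfies \eqref{eq:anchored}.
\end{proof}

\section{Counting Bounds for Triples in a Tube}\label{sec:counting}

Fix \(v\) as in \cref{thm:main}, and put \(\eps=\frac1{10}\min_iv_i\). Until the proof of \cref{thm:main}, all implicit constants depend only on \(v\) unless a subscript indicates otherwise. Let \(\|\cdot\|\) be the maximum norm on \(\R^2\), and define
\[
        \pi(P)=\bigl(P\cdot e_1-v_1\tau(P),\ P\cdot e_2-v_2\tau(P)\bigr).
\]
For each integer \(t\), the map \(\pi\) sends the lattice points of time \(t\) bijectively onto a translate of \(\Z^2\). In the coordinates \((\tau,\pi)\), a line with direction \(u\), where \(\tau(u)\ne0\), is the graph of an affine function with \emph{slope} \(\pi(u)/\tau(u)\).

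Let \(B,R\ge2\) and \(J\ge0\) be integers. We will choose \(B\) first and then \(R\), and \(J\) will be arbitrary. For \(0\le j\le J\), put
\[
        \psi(x)=R^{1-\theta}x^\theta,\qquad
        M_j=RB^j,\qquad
        W_j=\psi(M_j)=RB^{j\theta},\qquad
        V_j=M_jW_j^2,
\]
and let \(N=M_J\). Since \(\theta>1/2\),
\begin{equation}\label{eq:volume}
        RM_j^2\le V_j.
\end{equation}

We use the classical fact that the von Koch curve, suitably scaled, has a parametrization \(\kappa:[0,1]\to\R^2\) with
\[
        c_0|s-t|^\theta\le\|\kappa(s)-\kappa(t)\|\le|s-t|^\theta
\]
for an absolute constant \(c_0>0\); see \cite{Assouad1983}. Define \(w_J(t)=\frac\eps2\psi(N)\kappa(t/N)\) on \([0,N]\), and put \(\eta=c_0\eps/80\).

A \emph{perturbation of level \(j\)} is a function \(f_j:[0,N]\to[-\eta W_j,\eta W_j]^2\) that is affine on every interval \([kM_j,(k+1)M_j]\). Given perturbations \(f_J,\ldots,f_{j+1}\), set \(w_j=w_J+\sum_{i>j}f_i\). For \(x=|s-t|\), summing two geometric series gives
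\[
\begin{aligned}
        \sum_{i>j}\|f_i(s)-f_i(t)\|
        &\le2\eta\sum_iW_i\min(1,x/M_i)\\
        &\le2\eta\psi(x)\left(\frac1{1-2^{-\theta}}+\frac1{1-2^{\theta-1}}\right)
        \le20\eta\psi(x).
\end{aligned}
\]
So, whatever the perturbations are, with \(c_1=c_0\eps/4\) we have
\begin{equation}\label{eq:holder}
        c_1\psi(|s-t|)\le\|w_j(s)-w_j(t)\|\le\eps\psi(|s-t|).
\end{equation}
The \emph{tube of level \(j\)} is
\[
        T_j=\{P\in\Z^3:\ 0\le\tau(P)<N,\ \|\pi(P)-w_j(\tau(P))\|\le3W_j\}.
\]
Its \emph{blocks} are the intervals \([kM_j,(k+1)M_j)\subseteq[0,N)\). Each block contains the times of \(O(V_j)\) points of \(T_j\).

For the rest of this section, fix \(j\) and omit it from \(M_j,W_j,V_j,w_j,T_j\). Put \(K=(2/c_1)^{1/(1-\theta)}\).

\begin{lemma}[Lines near the curve]\label{lem:lines}
For each \(A\ge1\) there is \(G_A\ge2\), depending only on \(A\) and \(v\), with the following property. Let \(\ell:\R\to\R^2\) be affine with slope \(\sigma\), and let
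\[
        \Lambda=\{t\in[0,N):\ \|w(t)-\ell(t)\|\le AW\}.
\]
If two elements of \(\Lambda\) are at distance \(x\ge G_AM\), then
\begin{equation}\label{eq:slope}
        \frac{c_1}2\cdot\frac{\psi(x)}x\le\|\sigma\|\le\frac{\psi(x)}x.
\end{equation}
Any two such distances have ratio at most \(K\), and \(\Lambda\) meets \(O_A(1)\) blocks.
\end{lemma}

\begin{proof}
For \(s,t\in\Lambda\) at distance \(x\ge G_AM\), the numbers \(\|\sigma\|x\) and \(\|w(s)-w(t)\|\) differ by at most \(2AW\le2AG_A^{-\theta}\psi(x)\). Choose \(G_A\) with \(2AG_A^{-\theta}\le c_1/2\). Then \eqref{eq:holder} gives \eqref{eq:slope}. As \(\psi(x)/x=(x/R)^{\theta-1}\), the bound on ratios follows. Therefore a subset of \(\Lambda\) with all distances at least \(G_AM\) has at most \(K+1\) elements. A maximal such subset gives a cover of \(\Lambda\) by at most \(K+1\) intervals of length \(2G_AM\).
\end{proof}

Put \(G=G_3\). A triple in \(T\) is \emph{separated} if its times differ pairwise by at least \(GM\), and \emph{close} otherwise. Sliding will gain little for triples of large height, so we count those more heavily. The \emph{weight} of a triple of height \(H\) is
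\[
        \omega=\min(H,R)^{1/4}\ge1.
\]

\begin{lemma}[Triples through a point]\label{lem:count}
Fix \(P\in T\), and consider the triples \(\{P,Q,Q'\}\subseteq T\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item For any blocks \(I,I'\), those with \(\tau(Q)\in I\) and \(\tau(Q')\in I'\) have total weight \(O(V)\).
\item The close ones have total weight \(O(V)\).
\item For each block \(I\), there are \(O(1)\) blocks \(I'\) such that some separated one has \(\tau(Q)\in I\) and \(\tau(Q')\in I'\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pair of times \((\tau(Q),\tau(Q'))\) determines \(q\), \(q'\) and \(\tau(u)\) in \eqref{eq:parametrize}. Put \(m=\max(|q|,|q'|)\). The condition \(Q,Q'\in T\) confines \(\pi(u)\) to a square of side \(6W/m\), which leaves at most \((1+6W/m)^2\) choices for \(u\). So this pair of times contributes weight \(O(R^{1/4}+W^2m^{-7/4})\).

For a given \(m\le M\) there are at most \(8m\) pairs \((q,q')\). Each comes from at most \(2M/m\) pairs of times in \(I\times I'\), because increasing \(\tau(u)\) by \(1\) moves one of the times by \(m\). There are at most \(M^2\) pairs of times altogether. By \eqref{eq:volume}, the total weight is
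\[
        O\Bigl(R^{1/4}M^2+MW^2\sum_{m\le M}m^{-7/4}+M^2W^2M^{-7/4}\Bigr)=O(V).
\]

(b) Triples of span less than \(GM\) involve \(O(1)\) pairs of blocks, so (a) covers them. Consider a close triple of span at least \(GM\). Let \(u_0\) be the primitive lattice vector along its line with \(D=\tau(u_0)>0\). All time differences between lattice points on this line are multiples of \(D\), so \(D\le GM\). By \cref{lem:lines}, the line contains \(O(M/D)\) points of \(T\), and hence \(O(M^2/D^2)\) triples through \(P\).

For each \(D\), at most one \(u_0\) has \(\|\pi(u_0)\|<1/2\). These directions contribute weight \(O(R^{1/4}M^2\sum_DD^{-2})=O(V)\).

For the other directions, group the triples by the number \(k\in\{1,2,4,\ldots\}\) for which the span lies in \([kGM,2kGM)\). The height is then at most \(2kGM/D\), and \eqref{eq:slope} gives
\[
        \tfrac12\le\|\pi(u_0)\|\le k^{\theta-1}DW/M.
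\]
For given \(k\) and \(D\), this leaves \(O(k^{2\theta-2}D^2W^2/M^2)\) choices for \(u_0\). The total weight is therefore at most a constant times
\[
        \sum_k\sum_{D\le GM}k^{2\theta-2}W^2\left(\frac{kM}D\right)^{1/4}
        =O\Bigl(MW^2\sum_kk^{2\theta-7/4}\Bigr).
\]
This is \(O(V)\), since \(\theta<7/8\) and \(k\) ranges over powers of \(2\).

(c) Fix one separated triple \(\{P,Q_0,Q_0'\}\subseteq T\) with \(\tau(Q_0)\in I\), if there is any, and let its line be the graph of \(\ell_0\). By \eqref{eq:slope}, the slope of \(\ell_0\) has norm at most \(W/M\). With \eqref{eq:holder}, this gives \(\|\ell_0-w\|\le5W\) throughout \(I\).

Now let \(\{P,Q,Q'\}\subseteq T\) be any separated triple with \(\tau(Q)\in I\), and let its line be the graph of \(\ell\). The affine function \(\ell-\ell_0\) vanishes at \(\tau(P)\) and has norm at most \(8W\) at \(\tau(Q)\). By \cref{lem:lines}, \(|\tau(Q'-P)|\le K|\tau(Q-P)|\), so its norm at \(\tau(Q')\) is at most \(8KW\). Thus \(\|\ell_0-w\|\le(8K+3)W\) at \(\tau(Q')\). Applying \cref{lem:lines} to \(\ell_0\) with \(A=8K+3\) confines \(\tau(Q')\) to \(O(1)\) blocks.
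\end{proof}

\section{Thinning the Tube by Random Perturbation}\label{sec:thinning}

We use the Lov\'asz local lemma \cite{ErdosLovasz1975} in the following form.

\begin{lemma}[Local lemma]\label{lem:lll}
Consider \(\nu\) independent random variables and finitely many events, each determined by a specified nonempty set of at most \(k\) of the variables. Suppose that, for every variable, the probabilities of the events involving it sum to at most \(1/(4k)\). Then with probability at least \(2^{-\nu}\) none of the events occurs.
\end{lemma}

\begin{proof}
Put \(x_E=2\Prob(E)\). The sum of \(x_F\) over the events \(F\) sharing a variable with \(E\) is at most \(1/2\), so \(x_E\prod_F(1-x_F)\ge\Prob(E)\). By the general local lemma \cite[Lemma~5.1.1]{AlonSpencer}, no event occurs with probability at least \(\prod_E(1-x_E)\). Assign each event to one of its variables. The events assigned to any one variable contribute a factor of at least \(1/2\) to this product.
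\end{proof}

Put \(\Delta_j=V_j\log^2V_j\). Call \(T_j\) \emph{sparse} if, for every \(P\in T_j\), the triples in \(T_j\) containing \(P\) have total weight at most \(\Delta_j\).

\begin{proposition}[Thinning]\label{prop:thinning}
There are \(B\) and \(R_0\), depending only on \(v\), such that the following holds for \(R\ge R_0\) and \(1\le j\le J\). If \(T_j\) is sparse, then some perturbation \(f_j\) makes \(T_{j-1}\) sparse.
\end{proposition}

\begin{proof}
The words block, close and separated refer to level \(j\) throughout. We may assume \(R\ge B\). Then \(V_j=B^{1+2\theta}V_{j-1}\le V_{j-1}^2\), so
\begin{equation}\label{eq:delta}
        \Delta_j\le4B^{1+2\theta}\Delta_{j-1}.
\end{equation}

\emph{Random perturbation.}
Choose the values \(\xi_k=f_j(kM_j)\) independently and uniformly from \([-\eta W_j,\eta W_j]^2\). Since \(3B^{-\theta}+\eta\le3\), we always have \(T_{j-1}\subseteq T_j\). A point \(Q\in T_j\) belongs to \(T_{j-1}\) exactly when \(f_j(\tau(Q))\) lies in a certain square of side \(6W_{j-1}\). This value is a convex combination of the two variables at the ends of the block containing \(\tau(Q)\), and one of them has coefficient at least \(1/2\). Conditioning on the other gives
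\[
        \Prob(Q\in T_{j-1})\le\left(\frac{12W_{j-1}}{2\eta W_j}\right)^2=O(B^{-2\theta}).
\]

\emph{Expected weight.}
For \(P\in T_j\), let \(X_P\) be the total weight of the separated triples \(\{P,Q,Q'\}\subseteq T_j\) with \(Q,Q'\in T_{j-1}\). The times of \(Q\) and \(Q'\) differ by at least \(2M_j\), so the two memberships depend on disjoint pairs of variables. Sparseness of \(T_j\) and \eqref{eq:delta} give
\begin{equation}\label{eq:mean}
        \E X_P=O(B^{-4\theta}\Delta_j)=O(B^{1-2\theta}\Delta_{j-1}).
\end{equation}

\emph{Concentration.}
Split \(X_P\) into summands according to the unordered pair of blocks containing \(\tau(Q)\) and \(\tau(Q')\), keeping only the pairs that arise from a separated triple of \(T_j\) through \(P\). Each summand is determined by the four variables at the ends of its two blocks. By \cref{lem:count}(a), it lies in \([0,b]\), where \(b\) is a constant multiple of \(V_j\). By \cref{lem:count}(c), it shares a variable with \(O(1)\) other summands. Greedy colouring therefore divides the summands into \(\chi\) classes, each consisting of mutually independent summands, where \(\chi\) depends only on \(v\).

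Put \(y=\Delta_{j-1}/(2\chi)\). By \eqref{eq:mean} and \(\theta>1/2\), we can fix \(B\), depending only on \(v\), so that \(\E X_P\le y/4\). Let \(Y\) be the sum of one class. The inequality \(e^x\le1+2x\) on \([0,1]\) gives \(\E e^{Y/b}\le e^{2\E Y/b}\), and so \(\Prob(Y\ge y)\le e^{-y/(2b)}\). Using \eqref{eq:delta} again, we obtain
\begin{equation}\label{eq:tail}
        \Prob(X_P>\Delta_{j-1}/2)\le\chi\exp(-c\log^2V_j),
\end{equation}
where \(c>0\) depends only on \(v\), as \(B\) is now fixed.

\emph{All points at once.}
Weights are at least \(1\), so each point of \(T_j\) is in at most \(\Delta_j\) triples of \(T_j\). Hence \(X_P\) involves at most \(4\Delta_j\) variables. It involves \(\xi_k\) only if \(P\) shares a triple with one of the \(O(V_j)\) points whose times lie in the blocks adjoining \(kM_j\). This holds for \(O(V_j\Delta_j)\) points \(P\). As \(V_j\ge R^3\), the quantity \(V_j\Delta_j^2\exp(-c\log^2V_j)\) tends to \(0\) as \(R\to\infty\), uniformly in \(j\). So for large \(R\), \cref{lem:lll} applies to the nonempty events in \eqref{eq:tail}. It gives an outcome with \(X_P\le\Delta_{j-1}/2\) for every \(P\).

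By \cref{lem:count}(b), the close triples through \(P\) add weight \(O(V_j)=O(V_{j-1})\), which is at most \(\Delta_{j-1}/2\) for large \(R\). Thus \(T_{j-1}\) is sparse.
\end{proof}

Fix this value of \(B\). The tube \(T_J\) has a single block, so it is sparse for large \(R\) by \cref{lem:count}(a). Applying \cref{prop:thinning} for \(j=J,\ldots,1\), and noting that \(V_0=R^3\), we obtain the following.

\begin{proposition}\label{prop:tube}
If \(R\) is sufficiently large in terms of \(v\), then for every \(J\) there are perturbations \(f_1,\ldots,f_J\) such that the triples in \(T_0\) through any given point have total weight at most \(9R^3\log^2R\).
\end{proposition}

\section{A Random Staircase}\label{sec:random}

Let \(R\) be large and \(J\ge3\), and fix \(w_0\) and \(T_0\) as in \cref{prop:tube}. Let \(\gamma(t)\in\R^3\) be the point with \(\tau(\gamma(t))=t\) and \(\pi(\gamma(t))=w_0(t)\). Explicitly, if \(w_0(t)=(x,y)\), then \(\gamma(t)=tv+(x,y,-x-y)\). By \eqref{eq:holder}, the \(l\)-th coordinate of \(\gamma((n+1)R)-\gamma(nR)\) is within \(2\eps R\) of \(v_lR\).

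For \(2\le n\le N/R-2\) and \(l\in\{1,2,3\}\), choose \(a_{3n+l}\) uniformly among the even integers within \(\eps R\) of \(\gamma(nR)\cdot e_l\), all choices being independent. There are \(\nu=3N/R-9\) variables, and each takes at least \(\eps R/2\) values. Since \(10\eps\le v_l\le1-20\eps\), we always have
\begin{equation}\label{eq:sides}
        6\eps R\le a_{i+3}-a_i\le R.
\end{equation}
So \((a_i)\) defines a staircase whose runs have length at most \(R\).

\begin{proposition}\label{prop:staircase}
If \(R\) is sufficiently large in terms of \(v\), the staircase is always contained in \(T_0\). With probability at least \(2^{-\nu}\), all its collinear triples are straight.
\end{proposition}

\begin{proof}
\emph{Position of the sides.}
Let \(P\in S_i\), where \(3n+1\le i\le3n+3\). For \(l=1,2,3\), the coordinate \(P\cdot e_l\) lies between \(a_{3n+l}-1\) and \(a_{3n+l+3}\), so it is within \((v_l+3\eps)R+1\) of \(\gamma(nR)\cdot e_l\). Thus the \(\ell^1\)-distance from \(P\) to \(\gamma(nR)\) is at most \(2R\). It follows that
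\[
        |\tau(P)-nR|\le2R,\qquad\|\pi(P)-w_0(nR)\|\le2R.
\]
Here \(2\le n\le N/R-3\), so \(0\le\tau(P)<N\). Since \(\eps\psi(2R)\le R\), we conclude that
\begin{equation}\label{eq:position}
        P\in T_0\qquad\text{and}\qquad|\tau(P)-iR/3|\le3R.
\end{equation}
In particular, a given lattice point can lie on \(S_i\) for only \(O(1)\) indices \(i\).

Next let \(Q\in S_i\) and \(Q'\in S_k\) with \(i<k\), and suppose that some side strictly between \(S_i\) and \(S_k\) is parallel to \(e_l\). Then at least \((k-i)/6\) such sides exist, and by \eqref{eq:sides} each has at least \(5\eps R\) steps. Also \(\tau(Q'-Q)\le2(k-i)R\). Hence
\begin{equation}\label{eq:spread}
        (Q'-Q)\cdot e_l\ge\frac\eps3\,\tau(Q'-Q).
\end{equation}

We now define two families of events such that any triple that is not straight forces one of them to occur. Each event prescribes one point on each of three sides, so it is determined by at most \(12\) variables. We discard the impossible events. By \eqref{eq:position}, an event involving \(a_h\) prescribes a point of \(T_0\) with time within \(4R\) of \(hR/3\). There are \(O(R^3)\) such points.

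\emph{Triples using two consecutive sides.}
Suppose that a triple consists of \(Q\in S_i\), \(Q'\in S_{i+1}\), and a point \(Z\) on a third side \(S_k\). Three consecutive sides are pairwise nonparallel, so \cref{lem:sliding} gives \(k\le i-2\) or \(k\ge i+3\). Then \(S_{i-1}\) or \(S_{i+2}\) lies strictly between two of the three sides, and both are parallel to \(e_{i+2}\). The vector \(u=Q'-Q\) has \(u\cdot e_{i+2}=1\). Since \eqref{eq:spread} depends only on the direction of the line, it gives \(\tau(u)\le3/\eps\). So \(u\) belongs to the finite set
\[
        U=\{u\in\Z_{\ge0}^3:\ 1\le\tau(u)\le3/\eps\}.
\]

For every triple \(\{Q,Q',Z\}\subseteq T_0\) with \(Q'-Q\in U\), and all \(i,k\) with \(k\le i-2\) or \(k\ge i+3\), put in the first family the event
\[
        Q\in S_i,\qquad Q'\in S_{i+1},\qquad Z\in S_k.
\]
It fixes the five distinct variables \(a_{i+1},a_{i+2},a_{i+3},a_{k+1},a_{k+2}\), so it has probability \(O(R^{-5})\).

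The slope \(\sigma\) of such a triple lies in a finite set depending only on \(v\). If its span \(x\) is at least \(GR\), then \eqref{eq:slope} gives \(0<\|\sigma\|\le(x/R)^{\theta-1}\). So in all cases \(x=O(R)\). For an event involving a given variable, there are therefore \(O(R^3)\) choices for \(Q\), \(O(1)\) for \(Q'\), \(O(R)\) for \(Z\), and \(O(1)\) for \(i\) and \(k\). The probabilities of these events sum to \(O(R^{-1})\).

\emph{The remaining triples.}
By \cref{lem:sliding}, it remains to exclude anchored triples on sides whose indices differ pairwise by at least \(2\). For all such indices \(i_1<i_2<i_3\) and every triple \(\{Q_1,Q_2,Q_3\}\subseteq T_0\), listed in order of time, put in the second family the event that \(Q_m\in S_{i_m}\) for \(m=1,2,3\) and the triple is anchored. If the triple has height \(H\) and weight \(\omega\), we claim that this event has probability
\begin{equation}\label{eq:saving}
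        O(\omega R^{-6-1/8}).
\end{equation}

The event fixes the six distinct variables \(a_{i_m+1},a_{i_m+2}\), so its probability is \(O(R^{-6})\). This proves \eqref{eq:saving} when \(H>\sqrt R\), since then \(\omega\ge R^{1/8}\).

Suppose that \(H\le\sqrt R\) and that the event occurs. At least three sides lie strictly between \(S_{i_1}\) and \(S_{i_3}\), so the direction of the triple satisfies \eqref{eq:spread} for every \(l\). Any two of its points have a whole side between them, so their times differ by at least \(5\eps R\). Hence any two of its points differ by at least \(\eps^2R\) in every coordinate.

Let \(Q\) and \(h\) be as in \eqref{eq:anchored}. If \(a_h\) were among the six fixed variables, another point of the triple would have \(e_h\)-coordinate \(a_h\) or \(a_h-1\). It would differ from \(Q\) by at most \(H+1<\eps^2R\) in that coordinate, which is impossible. So the event also confines a seventh variable to \(O(H)\) prescribed values. There are at most six possibilities for \((Q,h)\), so the probability is \(O(R^{-6}H/R)=O(R^{-6-1/2})\). This proves \eqref{eq:saving}.

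By \eqref{eq:saving} and \cref{prop:tube}, the probabilities of the events in the second family that involve a given variable sum to
\[
        O\bigl(R^3\cdot R^3\log^2R\cdot R^{-6-1/8}\bigr)=O(R^{-1/8}\log^2R).
\]
For large \(R\), the two families together give a sum of at most \(1/48\) at every variable. \Cref{lem:lll} with \(k=12\) completes the proof.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Fix \(R\) large enough for \cref{prop:staircase}, and take \(r=R\). Letting \(J\) grow gives arbitrarily long paths satisfying (i) and (ii). Each lies in a tube \(T_0\), so by \eqref{eq:holder} any two of its vertices satisfy
\begin{equation}\label{eq:drift}
        \|\pi(P_n-P_m)\|\le6R+\eps\psi(|n-m|).
\end{equation}
Conditions (i), (ii) and \eqref{eq:drift} do not involve \(J\), and they are preserved under translation and passage to subpaths. By K\"onig's lemma, some infinite path satisfies all three. Now (iii) follows from \eqref{eq:drift}. Taking \(v=(\frac13,\frac13,\frac13)\) gives an absolute \(r\).

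Let \(F_n\) be the number of paths of length \(n\) from the origin satisfying (i) and (ii). Then \(F_{m+n}\le F_mF_n\), so \(F_n^{1/n}\) converges to its infimum \(\lambda\). We may assume \(\eps R\ge8\). By \cref{prop:staircase}, at least \((\eps R/4)^\nu\ge2^\nu\) sequences \((a_i)\) give staircases satisfying (i) and (ii). Different sequences give different staircases. These have length at most \(N\), and there are at most \(R^3\) possible starting points. Hence
\[
        \sum_{n\le N}F_n\ge R^{-3}\,2^{3N/R-9}
\]
for \(N=RB^J\) and all \(J\ge3\). So \(\lambda\ge2^{3/R}\), and \(F_n\ge\lambda^n\ge2^{3n/r}\) for every \(n\).
\end{proof}

\section{Removing Runs and Changing the Step Set}\label{sec:consequences}

A few extra letters remove the straight triples.

\begin{proposition}\label{prop:insertion}
For all \(d,k\ge1\), we have \(L(d+k)\ge L_{2^k}(d)\).
\end{proposition}

\begin{proof}
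Take a word over \(d\) letters whose runs have length at most \(2^k\) and whose bad pairs all lie within runs. Let \(y_0,\ldots,y_{k-1}\) be new letters. Inside each run, insert \(y_s\) between the \(i\)-th and \((i+1)\)-st letters, where \(2^s\) is the largest power of \(2\) dividing \(i\).

Suppose that the new word has a bad pair \(Y,Z\). The two factors contain the same set of letters. No two new letters are adjacent, so both factors contain an old letter. Erasing the new letters leaves a bad pair of the original word. Hence \(YZ\) lies within one expanded run, and it contains a new letter because its length is at least \(2\). In any nonempty finite interval of positive integers, exactly one element has the largest \(2\)-adic valuation. So some new letter occurs exactly once in \(YZ\), a contradiction.
\end{proof}

With \cref{thm:main}, this gives \(L(d)=\infty\) for \(d\ge3+\lceil\log_2r\rceil\), which implies \eqref{eq:korsky}. It also shows that \(L(4)=\infty\) would follow from \(L_2(3)=\infty\). Our proof needs long runs and says nothing about \(r=2\).

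Finally, for a finite set \(S\subseteq\Z^d\), an \emph{\(S\)-walk} is a sequence with all its steps in \(S\). We can determine exactly which step sets allow long collinear triples to be avoided. Let \(r\) be the absolute constant of \cref{thm:main}.

\begin{theorem}[General step sets]\label{thm:steps}
For a finite set \(S\subseteq\Z^d\), the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The linear span of \(S\) has dimension at least \(3\).
\item There are an integer \(C\ge1\) and an infinite \(S\)-walk \((Q_n)\) with distinct vertices such that \(k-i\le C\) whenever \(i<j<k\) and \(Q_i,Q_j,Q_k\) are collinear.
\end{enumerate}
When they hold, one may take \(C=r\). There is then also an infinite walk with steps in \(\{ms:s\in S,\ 1\le m\le r\}\) that has distinct vertices and no collinear triple.
\end{theorem}

\begin{proof}
Assume (a), and choose linearly independent \(s_1,s_2,s_3\in S\). The linear map \(e_i\mapsto s_i\) is injective, so it preserves both collinearity and noncollinearity. The image of the path in \cref{thm:main} satisfies (b) with \(C=r\). For the last assertion, keep only the endpoints of the runs. Each run contains just two of the remaining vertices, so no three of them are collinear.

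If (a) fails, then \(S\) generates a lattice of rank at most \(2\). By the planar theorem in \cite{GerverRamsey1979}, every infinite \(S\)-walk with distinct vertices contains \(C+2\) collinear vertices for every \(C\). The first and last of them have indices differing by more than \(C\), so (b) fails.
\end{proof}

\end{document}
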